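\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Schr\"odinger map flows near holomorphic maps]
{A short proof of the stability of holomorphic maps under the
Schr\"odinger map flow on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
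\keywords{Schr\"odinger map flow, hyperbolic plane, holomorphic maps, scattering}

\begin{document}

\begin{abstract}
We give a short proof of Ze Li's theorem that holomorphic and anti-holomorphic
maps of any size, from the hyperbolic plane to a non-positively curved surface,
are asymptotically stable under the Schr\"odinger map flow. Perturbations that
are small in $H^{2+2\delta}$ decay uniformly and scatter in the energy space.
The proof rests on one $H^1$ estimate for the linearized flow, which symplectic
duality and interpolation carry to fractional regularity. It needs no heat flow,
no caloric gauge and no Strichartz estimates for magnetic operators. The decay
$|dQ|\lesssim e^{-r}$ used in the original proof is relaxed to an arbitrary
exponential rate. An example shows that some condition at infinity is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\HH,h)$ be the hyperbolic plane, and let $(\cN,J,g)$ be a Riemann surface
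with a conformal metric of Gauss curvature $\kappa$. A map $u:\R\times\HH\to\cN$
is a Schr\"odinger map flow if
\begin{equation}\label{SM}
u_t=J(u)\,h^{jk}\widetilde\nabla_j\partial_ku,\qquad u(0)=u_0,
\end{equation}
where $\widetilde\nabla$ is the pullback connection. The stationary solutions are
the harmonic maps. They include all holomorphic and anti-holomorphic maps.

On Euclidean domains, local solutions were constructed in \cite{DW}, and the
critical small data problem for the sphere target was solved in \cite{BIKT}. The
hyperbolic plane carries many more finite energy harmonic maps. Their stability
was first studied for equivariant wave maps, by Lawrie, Oh and Shahshahani
\cite{LOS}. For \eqref{SM}, Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS2}
proved the asymptotic stability of linearly stable equivariant harmonic maps,
using Tao's caloric gauge and their local smoothing theory \cite{LLOS1}. Li
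\cite{Li}, also working in the caloric gauge, removed the symmetry assumption for
holomorphic and anti-holomorphic maps into surfaces with $\kappa\le0$. The purpose
of this paper is to give a simpler proof of that result, \cite[Theorem 1.1]{Li}.

Let $Q:\HH\to\cN$ have relatively compact image. Fix an open neighborhood
$\widetilde\cN$ of the closure of the image and an isometric embedding
$\mathcal P:\widetilde\cN\to\R^N$. Maps into $\widetilde\cN$ are regarded as
$\R^N$-valued, and $\mathcal H^3_Q$ is the set of those with $u-Q\in H^3$. Let $r$
be the distance to a fixed origin of $\HH$.

\begin{Theorem}\label{main}
Assume $\kappa\le0$. Let $Q:\HH\to\cN$ be holomorphic or anti-holomorphic, with
relatively compact image and
\begin{equation}\label{decay}
|dQ|\le Ce^{-\alpha r}\quad\text{for some }C,\alpha>0.
\end{equation}
For every $\delta>0$ there is $\epsilon_*>0$ with the following property. If
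$u_0\in\mathcal H^3_Q$ and $\|u_0-Q\|_{H^{2+2\delta}}\le\epsilon_*$, then \eqref{SM}
has a unique solution $u\in C(\R;\mathcal H^3_Q)$, and $u-Q$ is bounded in $H^3$.
Moreover,
\begin{equation}\label{unif}
\lim_{t\to\infty}\|u(t)-Q\|_{L^\infty}=0,
\end{equation}
and there is $f_+\in H^3(\HH;\C^N)$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|u(t)-Q-\re(e^{it\Delta}f_+)\|_{H^\gamma}=0
\qquad\text{for all }0\le\gamma<3.
\end{equation}
\end{Theorem}

\begin{Remark}
The case $\gamma=1$ of \eqref{scat} is the resolution in the energy space stated
in \cite{Li}, with $f^1_+=f_+$ and $f^2_+=0$. As there, $Q$ may be large and
$\epsilon_*$ does not depend on $\|u_0-Q\|_{H^3}$. We do not discuss the second
theorem of \cite{Li}, on small harmonic maps into K\"ahler manifolds.
\end{Remark}

\begin{Remark}\label{hyp}
Condition \eqref{decay} is not printed in \cite[Theorem 1.1]{Li}. The proof there
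uses it with $\alpha=1$, and \cite[Lemma 10.1]{Li} asserts that this bound follows
from the compactness of the image. That assertion is incorrect: the self-map
$Q(x)=\frac12\sqrt{1-x}$ of the Poincar\'e disc satisfies \eqref{decay} only for
$\alpha\le\frac12$. In Appendix \ref{appB} we show that the theorem itself is false
if \eqref{decay} is simply omitted. Theorem \ref{main} covers every map to which
the argument of \cite{Li} applies, and also the range $0<\alpha<1$. Neither proof
decides which maps violating \eqref{decay} are stable.
\end{Remark}

\subsection{Outline of proof}
In a conformal coordinate on the universal cover of $\cN$, the map $Q$ becomes a
holomorphic function $q$ and $u$ becomes $q+v$. The main unknown is $w$, the vector
$u_t$ written in an orthonormal frame. It is $i$ times the tension field, so it
controls two derivatives of $v$. It also solves the linearization of \eqref{SM}
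around $u$, with no source term.

Under a bootstrap assumption we estimate \emph{all} solutions of this linear
equation in $H^1$, where the energy and Morawetz identities are plain integrations
by parts (Lemma \ref{H1}). The linear flow is symplectic, so the estimate also
holds in $H^{-1}$, and hence in every space in between (Lemma \ref{dual}). Applied
to $w$, it propagates both the smallness in $H^{2+2\delta}$ and the bound in $H^3$.
The largeness of $Q$ is dealt with by one weighted resolvent bound, which is proved
directly in Section \ref{secres}.

\subsection{Main ideas and their sources}
Apart from textbook material, we quote only the estimates of Anker and Pierfelice
\cite{AP} for the free group $e^{it\Delta}$. The following parts of \cite{Li} are
not needed: the harmonic map heat flow, the caloric gauge and its parabolic
estimates, the $L^p$ functional calculus and endpoint Strichartz estimates for the
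linearized operator, the kernel bounds for frequency localized propagators, the
linear scattering theory, and the local smoothing theorem of \cite{LLOS1}.

Several ideas are borrowed. The combination of energy, Morawetz and Strichartz
estimates for this problem is due to Li \cite{Li}; for the Morawetz inequality on
hyperbolic space see \cite{IS}. The complex linearity of the linearization at a
holomorphic map was observed in \cite{LLOS2}. That a non-negative potential
excludes a threshold resonance was observed in \cite{LLOS1}, which contains far
more general linear estimates than ours. Our Carleman argument follows Cardoso and
Vodev \cite{CV} and Datchev \cite{Da}, and the passage from resolvents to
time-dependent estimates is Kato's \cite{K1}. The frame equations go back to
\cite{CSU}, and the use of one time derivative in place of two space derivatives to
\cite{K2}. Estimates for the linearized flow are also central in the work of Ifrim
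and Tataru on quasilinear Schr\"odinger equations, for example \cite{IT}.

\medskip\noindent\textbf{Notations.}
We write $|f|_1=|f|+|\nabla f|$, $\|f\|_p=\|f\|_{L^p(\HH)}$ and
$\langle f,g\rangle=\re\int f\bar g$. The dot product is complex bilinear. The space
$L^pX$ is $L^p_t(I;X)$ for the time interval $I$ at hand. A function is
\emph{regular} if it is smooth in $t$ with values in $H^\infty=\bigcap_kH^k$. Unless
stated otherwise, implicit constants depend only on $\cN,\mathcal P,Q,\delta$. All
arguments work in both directions of time.

\section{Preliminaries on free estimates and moving frames}

\subsection{Sobolev and Strichartz inequalities}
We use the spectral gap $-\Delta\ge\frac14$, the diamagnetic inequality
$|\nabla|f||\le|(\nabla+iA)f|$ for real $A$, and the equivalence
\begin{equation}\label{riesz}
\|(1-\Delta)^{k/2}f\|_p\sim\|f\|_{W^{k,p}},\qquad k\in\mathbb N,\quad 1<p<\infty;
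\end{equation}
see \cite[Section 2]{AP} for \eqref{riesz} and the Sobolev embeddings. The
Gagliardo--Nirenberg, Moser and interior elliptic estimates follow from their
Euclidean versions on unit balls. By \cite[Theorems 3.4 and 3.6]{AP}, for
$2<p_1,p_2<\infty$ and any interval containing $t_0$,
\begin{equation}\label{AP}
\begin{gathered}
\|e^{it\Delta}\|_{L^{p_2'}\to L^{p_1}}\lesssim|t|^{-3/2}\qquad(|t|\ge1),\\
\|f\|_{L^\infty L^2}+\|f\|_{L^2L^{p_1}}
\lesssim\|f(t_0)\|_2+\|(i\partial_t+\Delta)f\|_{L^2L^{p_2'}}.
\end{gathered}
\end{equation}

\subsection{A conformal coordinate}
After a reflection of $\HH$ we may assume that $Q$ is holomorphic. We may also take
$\alpha\le1$. By uniformization and the Gauss--Bonnet theorem, the universal cover
$\pi:\Omega\to\cN$ is the disc or the plane. Write its metric as $\rho(z)^2|dz|^2$,
and let $q:\HH\to\Omega$ be a lift of $Q$. Since $q$ is holomorphic,
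\begin{equation}\label{hol}
\Delta q=0,\qquad\nabla q\cdot\nabla q=0.
\end{equation}
In the disc model, \eqref{decay} bounds the Euclidean derivative of $Q$ by
$C(1-|x|)^{\alpha-1}$, which is integrable along radii. Hence $Q$ extends
continuously to the closed disc, and so does its lift. Thus $q$ takes values in a
compact subset of $\Omega$, and Cauchy's estimates on unit balls give
$|\nabla^kq|\lesssim_ke^{-\alpha r}$ for $k\ge1$.

Put $\Phi=\mathcal P\circ\pi$. A map uniformly close to $Q$ can be written uniquely
as $u=\Phi(z)$, with $z=q+v$ and $v$ uniformly small. Each of $v$ and $u-Q$ is a
smooth function of $q$ and of the other, and they vanish together. So $v\mapsto u-Q$
and its inverse are continuous on $H^3$ and preserve its bounded sets. The norms of
$v$ and $u-Q$ in $H^2\cap W^{1,\infty}$ are comparable when small. With
$\Gamma=2\partial_z\log\rho$, equation \eqref{SM} reads
$z_t=i(\Delta z+\Gamma(z)\nabla z\cdot\nabla z)$. By \eqref{hol}, this is
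\begin{equation}\label{v}
(i\partial_t+\Delta)v=\bN:=-\Gamma(q+v)\,(2\nabla q+\nabla v)\cdot\nabla v.
\end{equation}
We cut off $\log\rho$ outside a neighborhood of the closure of $q(\HH)$, so that
$\log\rho\in C_c^\infty(\C)$. Then \eqref{v} makes sense for every $v$, and nothing
changes when $\|v\|_\infty$ is small.

\subsection{Moving frames}
Let Greek indices range over time and space, and Latin indices over space. Set
\[
\phi_\mu=\rho(z)\partial_\mu z,\qquad w=\phi_t,\qquad
A_\mu=\im(\Gamma(z)\partial_\mu z),\qquad D_\mu=\nabla_\mu+iA_\mu.
\]
Without an index, $\phi,A,D$ denote the spatial parts. We have
$D_\mu(\rho\xi)=\rho(\nabla_\mu+\Gamma\partial_\mu z)\xi$ and
$\partial_{\bar z}\Gamma=-\frac12\kappa\rho^2$. Hence, for a solution of \eqref{v},
\begin{equation}\label{frame}
\begin{gathered}
D_\mu\phi_\nu=D_\nu\phi_\mu,\qquad [D_\mu,D_\nu]f=iB_{\mu\nu}f,\qquad
B_{\mu\nu}=\kappa(z)\im(\phi_\mu\bar\phi_\nu),\\
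w=iD^j\phi_j=i\rho(z)(\Delta v-\bN).
\end{gathered}
\end{equation}
Applying $D_t$ to $w=iD^j\phi_j$ shows that $f=w$ solves, with $F=0$, the linearized
equation
\begin{equation}\label{lin}
iD_tf=\cL f+F,\qquad \cL f:=-D^jD_jf-i\kappa\im(f\bar\phi_j)\phi^j.
\end{equation}
The operator $\cL$ is real linear. It is symmetric, since
\begin{equation}\label{form}
\langle\cL f,g\rangle=\langle Df,Dg\rangle-\int\kappa\im(f\bar\phi^j)\im(g\bar\phi_j).
\end{equation}
The following local theory is standard. We prove it in Appendix \ref{appA}.

\begin{Lemma}\label{local}
\begin{enumerate}
\item[(i)] For data in $H^\infty$, equation \eqref{v} has a regular local solution.
It can be continued as long as its $H^3$ norm stays bounded.
\item[(ii)] Two solutions in $L^\infty([0,T];H^3)$ satisfy
$\|v_1-v_2\|_{L^\infty L^2}\le C\|v_1(0)-v_2(0)\|_2$, where $C$ depends on $T$ and on
their norms.
\item[(iii)] If $v$ and $F$ are regular on a compact interval, then \eqref{lin} has a
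unique regular solution for any $H^\infty$ data given at any time of that interval.
\end{enumerate}
\end{Lemma}

Let $A^0$ and $\bH$ denote $A$ and $\cL$ for $v=0$. We have
$-2i\im(f\bar\phi_j)\phi^j=(\phi\cdot\phi)\bar f-|\phi|^2f$, so \eqref{hol} gives
\[
\bH=-(\nabla+iA^0)\cdot(\nabla+iA^0)+V=:-\Delta+W,\qquad
V=-\tfrac12\kappa(q)\rho(q)^2|\nabla q|^2\ge0.
\]
Thus $\bH$ is complex linear and self-adjoint with domain $H^2$, and $W$ is
symmetric. By the diamagnetic inequality, $\bH\ge\frac14$ and
$\langle\bH f,f\rangle\sim\|f\|_{H^1}^2$. Since $\dv(\Gamma(q)\nabla q)=V$, we also
have
\begin{equation}\label{Hv}
\bH(\rho(q)v)=-\rho(q)\big(\Delta v+2\Gamma(q)\nabla q\cdot\nabla v\big).
\end{equation}

\subsection{Weights and exponents}
The function $\ell=\log\cosh r$ satisfies $|\nabla\ell|<1$,
$\nabla^2\ell=h-d\ell\otimes d\ell$ and $\Delta\ell=1+e^{-2\ell}$. For
$0<\beta\le\min(\frac14,\frac\alpha2)$ put
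\[
\omega=e^{-\beta\ell},\qquad a=\ell+\omega^2.
\]
Then $|\nabla^kq|\lesssim_k\omega^2$ for $k\ge1$, and $|Wf|\lesssim\omega^2|f|_1$.
Also $|\nabla\omega|+|\nabla^2\omega|\le C\beta\omega$, so the weights
$\omega^{\pm1}$ may be placed inside or outside the derivatives in $H^1$ and $H^2$
norms. Moreover $\|[\bH,\omega]f\|_2\le C\beta\|\omega f\|_{H^1}$ with $C$ independent
of $\beta$. We fix $\beta$ so small that the first of the following estimates implies
the second:
\begin{equation}\label{ell}
\|f\|_{H^2}\lesssim\|\bH f\|_2,\qquad\|\omega f\|_{H^2}\lesssim\|\omega\bH f\|_2
\qquad(f\in H^2).
\end{equation}
The Hessian of $a$ is
$(1-2\beta\omega^2)(h-d\ell\otimes d\ell)+4\beta^2\omega^2d\ell\otimes d\ell$. Hence
\begin{equation}\label{a}
\nabla^2a\ge4\beta^2\omega^2h,\qquad|\nabla a|+|\Delta a|\lesssim1,\qquad
|\nabla\Delta a|\lesssim\omega^2.
\end{equation}
Finally we fix
\[
\sigma=\min(2\delta,\tfrac12),\qquad m=\max\Big(\frac4\sigma,\frac2\beta\Big),\qquad
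\frac1n=\frac12+\frac1m,\qquad\frac1p=\frac12-\frac2m.
\]
Then $2<n'<p<\infty$ and $H^\sigma\subset L^2\cap L^p$. Since $\omega\in L^m$,
multiplication by $\omega$ maps $L^{n'}$ to $L^2$ and $L^2$ to $L^n$. So \eqref{AP}
gives
\begin{gather}
\|\omega e^{it\Delta}\omega\|_{L^2\to L^2}\lesssim(1+|t|)^{-3/2},\label{disp}\\
\|f\|_{L^\infty L^2}+\|f\|_{L^2L^m}+\|\omega f\|_{L^2L^2}
\lesssim\|f(t_0)\|_2+\|(i\partial_t+\Delta)f\|_{L^2L^n}.\label{str}
\end{gather}

\section{Proof of Theorem \ref{main}, Part I. Estimates of the tension field}

\subsection{Bootstrap}
For a regular solution $v$ of \eqref{v} on $[0,T]$, let
\[
\mathcal B(T)=\|v\|_{L^\infty(H^2\cap W^{1,\infty})}+\|w\|_{L^\infty H^\sigma}
+\|v\|_{L^2W^{1,m}}.
\]

\begin{Proposition}\label{boot}
There is $\epsilon_1>0$, independent of $T$, such that $\mathcal B(T)\le\epsilon_1$
implies
\begin{equation}\label{apriori}
\mathcal B(T)+\|\omega v\|_{L^2H^2}\lesssim\|w(0)\|_{H^\sigma},\qquad
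\|v\|_{L^\infty H^3}\lesssim\|v(0)\|_{H^3}.
\end{equation}
\end{Proposition}

In the rest of this section we assume $\mathcal B(T)\le\epsilon_1\ll1$. In particular
\begin{equation}\label{pt}
\kappa(z)\le0,\qquad|\phi|+|A|\lesssim\omega^2+|\nabla v|\lesssim1,\qquad
|A_t|+|\Delta v|\lesssim|w|+|\nabla v|.
\end{equation}
We need one fact about the flow of $\bH$. It is proved in Section \ref{secres}.

\begin{Lemma}[Local decay]\label{LD}
If $f$ is regular on a compact interval with endpoint $t_0$, then
\[
\|\omega f\|_{L^2L^2}\lesssim\|f(t_0)\|_2+\|(i\partial_t-\bH)f\|_{L^2L^n}.
\]
\end{Lemma}

\subsection{The linearized equation in $H^1$}

\begin{Lemma}\label{H1}
Let $f$ be a regular solution of \eqref{lin} on a closed subinterval of $[0,T]$ with
endpoint $t_0$. Then $X\lesssim Y$, where
\[
X=\|f\|_{L^\infty H^1}+\|\omega f\|_{L^2H^1}+\|f\|_{L^2L^m},\qquad
Y=\|f(t_0)\|_{H^1}+\|\omega^{-1}F\|_{L^2H^1}.
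\]
\end{Lemma}

\begin{proof}
Put $\xi=|w|+|\nabla v|$, so that
$\|\xi\|_{L^\infty(L^2\cap L^p)}\lesssim\epsilon_1$. The small errors in Steps 1 and 3
are all bounded pointwise by
\[
\cR=\xi\,(\omega^2+|\nabla v|)\,|f|\,|f|_1+\xi^2|f|^2.
\]
By H\"older's inequality,
$\|\xi f\|_{L^2L^2}\le\|\xi\|_{L^\infty L^{n'}}\|f\|_{L^2L^m}\lesssim\epsilon_1X$, and
\begin{equation}\label{err}
\begin{split}
\iint\cR\lesssim{}&\|\xi f\|_{L^2L^2}\|\omega f\|_{L^2H^1}+\|\xi f\|_{L^2L^2}^2\\
&+\|\xi\|_{L^\infty L^p}\|\nabla v\|_{L^2L^m}\|f\|_{L^2L^m}\|f\|_{L^\infty H^1}
\lesssim\epsilon_1X^2.
\end{split}
\end{equation}
Also $\iint|f|_1|F|_1\lesssim XY$.

\textbf{Step 1. Energy estimate.}
Let $E=\langle\cL f,f\rangle$. By \eqref{form}, \eqref{pt} and the diamagnetic
inequality, $E\sim\|f\|_{H^1}^2$. With $\Theta_j=\im(f\bar\phi_j)$, the identities
\eqref{frame} give
\[
E'=2\langle\cL f,D_tf\rangle+2\langle iB_{tj}f,D^jf\rangle
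-\int(\partial_t\kappa)|\Theta|^2-2\int\kappa\,\Theta^j\im(f\,\overline{D_jw}).
\]
The first term equals $-2\langle\cL f,iF\rangle$, which is $O(\int|f|_1|F|_1)$ by
\eqref{form}. The next two are $O(\int|w||\phi||f||f|_1)$. In the last term we write
$\im(f\,\overline{D_jw})=\nabla_j\im(f\bar w)-\im(\bar wD_jf)$ and integrate by parts.
Since $D^j\phi_j=-iw$, we have
$|\dv(\kappa\Theta)|\lesssim|\phi||f|_1+|w||f|$. Therefore
\begin{equation}\label{energy}
|E'|\lesssim\int\big(\cR+|f|_1|F|_1\big),\qquad\text{and so}\qquad
\|f\|_{L^\infty H^1}^2\lesssim Y^2+XY+\epsilon_1X^2.
\end{equation}

\textbf{Step 2. Estimates without derivatives.}
Write \eqref{lin} as $(i\partial_t-\bH)f=F+R$, where $R=A_tf+(\cL-\bH)f$. The lower
order coefficients of $\cL$ are smooth functions of $(z,\nabla z)$, except for the
term $\im(\Gamma\Delta v)$ in $\dv A$. So \eqref{pt} gives
$|R|\lesssim|v|_1|f|_1+|w||f|$, and
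\[
\|R\|_{L^2L^n}\lesssim\|v\|_{L^2W^{1,m}}\|f\|_{L^\infty H^1}
+\|w\|_{L^\infty L^2}\|f\|_{L^2L^m}\lesssim\epsilon_1X.
\]
Moreover $\|F\|_{L^2L^n}\lesssim Y$ and $\|Wf\|_n\lesssim\|\omega f\|_{H^1}$. Lemma
\ref{LD} and \eqref{str} give, respectively,
\begin{equation}\label{low}
\|\omega f\|_{L^2L^2}\lesssim Y+\epsilon_1X,\qquad
\|f\|_{L^2L^m}\lesssim Y+\epsilon_1X+\|\omega f\|_{L^2H^1}.
\end{equation}

\textbf{Step 3. Morawetz estimate.}
Let $M=\int\nabla^ja\,\im(\bar fD_jf)$ and $\Lambda f=2\nabla a\cdot Df+(\Delta a)f$.
Commuting derivatives by \eqref{frame} and integrating by parts, we find
\begin{align*}
M'&=\langle iD_tf,\Lambda f\rangle+\int\nabla^ja\,B_{tj}|f|^2,\\
\langle-D^kD_kf,\Lambda f\rangle&=2\int\nabla^2a(Df,\overline{Df})
+\big\langle(2iB_{kj}\nabla^ja+\nabla_k\Delta a)f,\,D^kf\big\rangle.
\end{align*}
Here $|B_{tj}|\lesssim|w||\phi|$, while $B_{kj}$ and the potential term of $\cL$ are of
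size $|\phi|^2\lesssim\omega^2+|\nabla v|^2$. Inserting \eqref{lin} and using
\eqref{a}, we get
\[
8\beta^2\|\omega Df\|_2^2\le M'+C\int\big(\omega^2|f||f|_1+\cR+|f|_1|F|\big).
\]
Now $|M|\lesssim\|f\|_{H^1}^2$ and $|\nabla f|\lesssim|Df|+|f|$. Integrating in time,
and then using \eqref{err}, \eqref{energy} and the first bound in \eqref{low}, we
obtain
\[
\|\omega f\|_{L^2H^1}^2\lesssim\|f\|_{L^\infty H^1}^2+X\|\omega f\|_{L^2L^2}
+XY+\epsilon_1X^2\lesssim Y^2+XY+\epsilon_1X^2.
\]
Together with \eqref{energy} and the second bound in \eqref{low}, this yields
$X^2\lesssim Y^2+XY+\epsilon_1X^2$. Since $X$ is finite, the lemma follows for small
$\epsilon_1$.
\end{proof}

\subsection{Duality and interpolation}

\begin{Lemma}\label{dual}
If $f$ is a regular solution of \eqref{lin} on $[0,T]$ with $F=0$, then
\[
\|f\|_{L^\infty H^s}+\|\omega f\|_{L^2H^s}\lesssim\|f(0)\|_{H^s},\qquad-1\le s\le1.
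\]
\end{Lemma}

\begin{proof}
The case $s=1$ is in Lemma \ref{H1}. Take $t_1\in(0,T]$, $g_1\in C_c^\infty(\HH)$ and
$G\in C_c^\infty((0,t_1)\times\HH)$. Solve $iD_tg=\cL g+\omega G$ backwards from
$g(t_1)=g_1$. By the symmetry of $\cL$,
\[
\frac d{dt}\langle f,ig\rangle
=\langle-i\cL f,ig\rangle+\langle f,\cL g+\omega G\rangle=\langle\omega f,G\rangle.
\]
Hence, by Lemma \ref{H1} applied to $g$,
\[
\Big|\langle f(t_1),ig_1\rangle-\int_0^{t_1}\langle\omega f,G\rangle\,dt\Big|
=|\langle f(0),ig(0)\rangle|
\lesssim\|f(0)\|_{H^{-1}}\big(\|g_1\|_{H^1}+\|G\|_{L^2H^1}\big).
\]
This is the case $s=-1$. The maps $f(0)\mapsto f(t_1)$ and $f(0)\mapsto\omega f$ are
real linear. By the spectral theorem, $H^s$ and $L^2H^s$ are interpolation scales of
real Hilbert spaces. The remaining cases follow.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
Let $\epsilon=\|w(0)\|_{H^\sigma}$. Lemma \ref{dual} with $f=w$ gives
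\begin{equation}\label{w}
\|w\|_{L^\infty H^\sigma}+\|\omega w\|_{L^2L^2}\lesssim\epsilon,\qquad
\|w\|_{L^\infty H^1}\lesssim\|w(0)\|_{H^1}.
\end{equation}
It remains to recover $v$ from $w$. Comparing \eqref{Hv} with the formula for $w$ in
\eqref{frame}, we see that $|\bH(\rho(q)v)|\lesssim|w|+\epsilon_1|\nabla v|$. We apply
\eqref{ell} and absorb the last term, to get
\[
\|v\|_{L^\infty H^2}+\|\omega v\|_{L^2H^2}\lesssim\epsilon.
\]
Since $p>2$, interior elliptic estimates and \eqref{pt} give, at each time,
\[
\|v\|_{W^{1,\infty}}\lesssim\|\Delta v\|_p+\|v\|_p
\lesssim\|w\|_{H^\sigma}+\|v\|_{H^2}\lesssim\epsilon.
\]
Next, $|\bN|_1\lesssim(\omega^2+|\nabla v|)(|\nabla v|+|\nabla^2v|)$. So \eqref{str},
applied to $(1-\Delta)^{1/2}v$, and \eqref{riesz} give
\[
\|v\|_{L^2W^{1,m}}\lesssim\|v(0)\|_{H^1}+\|\omega v\|_{L^2H^2}
+\|\nabla v\|_{L^2L^m}\|v\|_{L^\infty H^2}\lesssim\epsilon.
\]
This proves the first bound in \eqref{apriori}. Finally,
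$\Delta v=\bN-iw/\rho(z)$ and $\|\bN\|_{H^1}\lesssim\|v\|_{H^2}\lesssim\|w\|_2$. Hence
$\|v\|_{H^3}\sim\|w\|_{H^1}$ at each time, and the second bound follows from
\eqref{w}.\qed

\section{Proof of Theorem \ref{main}, Part II. Asymptotic behavior}

\subsection{Global existence}
Let $z_0=q+v_0$ correspond to $u_0$, and define $w_0$ by the last formula in
\eqref{frame}. We claim that
\begin{equation}\label{data}
\|v_0\|_{H^2\cap W^{1,\infty}}+\|w_0\|_{H^\sigma}\lesssim\epsilon_*.
\end{equation}
The bound for $v_0$ follows from $H^{2+\sigma}\subset W^{1,\infty}$. The tension field
is the tangential part of $\Delta u\in\R^N$. Thus $w_0=i\,\Pi(z_0)\cdot\Delta u_0$ with
$\Pi=2\rho^{-1}\partial_{\bar z}\Phi$, and $\Pi(q)\cdot\Delta Q=0$. Hence
\[
w_0=i\,\Pi(z_0)\cdot\Delta(u_0-Q)+i\big(\Pi(z_0)-\Pi(q)\big)\cdot\Delta Q.
\]
Multiplication by the bounded Lipschitz function $\Pi(z_0)$ is bounded on $H^\sigma$,
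and the last term is $O(\|v_0\|_{H^1})$ in $H^1$. This proves \eqref{data}.

Choose $v_0^j\in C_c^\infty$ converging to $v_0$ in $H^3$. Then $w_0^j\to w_0$ in
$H^1$, so these data satisfy \eqref{data} for large $j$. Let $v^j$ be the regular
solutions given by Lemma \ref{local}(i). The quantity $\mathcal B(T)$ is continuous in
$T$. If $\epsilon_*\ll\epsilon_1$, Proposition \ref{boot} therefore shows that
\eqref{apriori} holds on the whole lifespan of $v^j$. In particular $v^j$ is global.

By Lemma \ref{local}(ii) and interpolation, $v^j$ converges in $C([-T,T];H^\gamma)$ for
all $T$ and all $\gamma<3$. The limit $v$ is a global solution of \eqref{v}. It
satisfies \eqref{apriori} on $\R$, and it is unique by Lemma \ref{local}(ii).

It remains to check that $v$, which is weakly continuous in $H^3$, is strongly
continuous. Let $E=\langle\cL w,w\rangle$. For $v^j$, \eqref{energy} and the $H^3$
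bound give $|E'|\le C(\|v_0\|_{H^3})$. The difference $E-\|\nabla w\|_2^2$ passes to
the limit when $v$ converges weakly in $H^3$ and strongly in $H^{5/2}$. Thus
$E(t)\le E(0)+C|t|$ for the limit, and
$\limsup_{t\to0}\|\nabla w(t)\|_2\le\|\nabla w_0\|_2$. It follows that $w(t)\to w_0$ in
$H^1$. Since $\Delta v=\bN-iw/\rho(z)$, also $v(t)\to v_0$ in $H^3$. By
\eqref{apriori}, the bound \eqref{data} holds at every time. So we may restart the
construction at any time, and uniqueness gives $v\in C(\R;H^3)$.

Now $u=\Phi(q+v)$ solves \eqref{SM}, and $u-Q$ is continuous and bounded in $H^3$. Any
other solution in $C(\R;\mathcal H^3_Q)$ is continuous in $L^\infty$. Near a time at
which it agrees with $u$ it therefore has the form $\Phi(q+\tilde v)$, and Lemma
\ref{local}(ii) shows that it equals $u$.

\subsection{Convergence in $L^\infty$}
By \eqref{apriori}, $v\in L^2L^m$ and $v_t\in L^\infty H^1\subset L^\infty L^m$. The
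function $\|v(t)\|_m$ is thus square integrable and Lipschitz, so it tends to zero.
Since $v$ is bounded in $W^{1,\infty}$, interpolation gives $\|v(t)\|_\infty\to0$. This
is \eqref{unif}.

\subsection{Resolution in the energy space}
Let $\mathbf e=2(\partial_z\Phi)(q):\HH\to\C^N$. By Taylor's formula,
\[
\|u-Q-\re(\mathbf ev)\|_2\lesssim\|v\|_\infty\|v\|_2\to0.
\]
Since $|\nabla\mathbf e|+|\Delta\mathbf e|\lesssim\omega^2$, equation \eqref{v} gives
\[
|(i\partial_t+\Delta)(\mathbf ev)|\lesssim(\omega^2+|\nabla v|)\,|v|_1.
\]
The right side belongs to $L^2([0,\infty);L^n)$ by \eqref{apriori}. By Duhamel's
formula and \eqref{str}, $e^{-it\Delta}(\mathbf ev)$ converges in $L^2$ to some $f_+$.
It is bounded in $H^3$, so $f_+\in H^3$. Hence $u-Q-\re(e^{it\Delta}f_+)$ tends to zero
in $L^2$ and is bounded in $H^3$. This gives \eqref{scat}. The proof of Theorem
\ref{main} is complete, apart from Lemmas \ref{LD} and \ref{local}.

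\section{Resolvent estimates}\label{secres}

\begin{Proposition}\label{res}
Let $\zeta=\tau+i\eta$ with $\tau\in\R$ and $0<|\eta|\le1$. If $\psi\in H^2$ and
$g=(\bH-\zeta)\psi$, then, uniformly in $\zeta$,
\[
\|\omega\psi\|_{H^1}\lesssim\|\omega^{-1}g\|_2.
\]
\end{Proposition}

\begin{proof}
For $\tau\le2$, pairing $g$ with $\omega^2\psi$ gives
\begin{equation}\label{cacc}
\|\omega\psi\|_{H^1}\lesssim\|\omega\psi\|_2+\|\omega(\bH-\zeta)\psi\|_2.
\end{equation}
The same holds with $-\Delta$ in place of $\bH$. For $\pm\eta>0$ the free resolvent is
\[
R_0(\zeta)=(-\Delta-\zeta)^{-1}=i\int_0^{\pm\infty}e^{it\zeta}e^{it\Delta}\,dt.
\]
By \eqref{disp} and $|e^{itk^2}-1|\le\min(2,k^2|t|)$, it follows that for $k\ge0$
\begin{equation}\label{R0}
\|\omega R_0(\zeta)\omega\|_{L^2\to L^2}\lesssim1,\qquad
\|\omega(R_0(\zeta+k^2)-R_0(\zeta))\omega\|_{L^2\to L^2}\lesssim k.
\end{equation}

\textbf{Case 1. $\tau\le\frac14$.}
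The first bound in \eqref{R0} extends to real $\lambda<\frac14$, where it says that
$\omega(-\Delta-\lambda)^{-1/2}$ is uniformly bounded on $L^2$. Letting
$\lambda\uparrow\frac14$, we get
$\|\omega f\|_2^2\lesssim\|\nabla f\|_2^2-\frac14\|f\|_2^2$ for $f\in H^1$. Take
$f=|\psi|$. The diamagnetic inequality and $V\ge0$ give
\[
\|\omega\psi\|_2^2\lesssim\langle(\bH-\tau)\psi,\psi\rangle=\langle g,\psi\rangle
\le\|\omega^{-1}g\|_2\|\omega\psi\|_2.
\]
Now use \eqref{cacc}.

\textbf{Case 2. $\tau=\frac14+k^2$ with $0<k\le k_0$,} where $k_0\le1$ is a small
constant. Put
\[
\zeta_0=\tfrac14+i\eta,\qquad\psi_0=R_0(\zeta_0)(g-W\psi),\qquad
S=\|\omega^{-1}g\|_2+\|\omega\psi\|_{H^1}.
\]
Since $\psi=R_0(\zeta)(g-W\psi)$, \eqref{R0} gives
$\|\omega(\psi-\psi_0)\|_2\lesssim kS$. Since
$(-\Delta-\zeta_0)(\psi-\psi_0)=k^2\psi$, \eqref{cacc} improves this to
$\|\omega(\psi-\psi_0)\|_{H^1}\lesssim kS$. Case 1 applies to the equation
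$(\bH-\zeta_0)\psi_0=g-W(\psi-\psi_0)$. Altogether,
\[
\|\omega\psi\|_{H^1}\lesssim\|\omega^{-1}g\|_2+kS.
\]
We fix $k_0$ so small that $k\|\omega\psi\|_{H^1}$ can be absorbed.

\textbf{Case 3. $\tau=\frac14+k^2$ with $k\ge k_0$.}
We first prove that
\begin{equation}\label{carl}
\int\omega^2\big(|\psi|_1+k|\psi|\big)^2\lesssim\int|(\bH-\tau)\psi|\,|\psi|_1.
\end{equation}
By density we may assume $\psi\in C_c^\infty$. Use horocyclic coordinates
$(s,y)\in\R^2$, in which $h=ds^2+e^{2s}dy^2$ and $r\ge|s|$. Primes denote
$\partial_s$. For a constant $K\ge1$ to be chosen, set
\[
\gamma=\min(2\beta,k_0^2/6),\quad b=Ke^{-\gamma|s|},\quad\theta=\min(1,b),\quad
\varphi=\int_0^sb,\quad\mu=\exp\int_0^s\theta.
\]
The function $G=e^{s/2+\varphi}\psi$ satisfies
\[
P:=e^{s/2+\varphi}(\Delta+\tau)\psi=G''-2bG'+(k^2+b^2-b')G+e^{-2s}G_{yy}.
\]
Let $Z^2=|G'|^2+(k^2+b^2)|G|^2+e^{-2s}|G_y|^2$. Then
$e^{s/2+\varphi}(|\psi|_1+k|\psi|)\lesssim Z$, uniformly in $K$ and $k$. Since
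$\omega^2\lesssim e^{-\gamma|s|}$, it follows that
\begin{equation}\label{P}
|P|\le e^{s/2+\varphi}|(\bH-\tau)\psi|+C_1e^{-\gamma|s|}Z,
\end{equation}
with $C_1$ independent of $K$ and $k$. We fix $K=1+2C_1^2$.

The function $\mu\int(|G'|^2+(k^2+b^2)|G|^2-e^{-2s}|G_y|^2)\,dy$ of $s$ has compact
support, so its derivative has integral zero. After one integration by parts in $y$,
this reads
\begin{multline*}
\iint\mu\Big[(4b+\theta)|G'|^2+\theta(k^2+b^2)|G|^2+(2-\theta)e^{-2s}|G_y|^2\Big]ds\,dy\\
=-2\iint\mu\Big[bb'|G|^2+\re\big((b'G+P)\overline{G'}\big)\Big]ds\,dy.
\end{multline*}
The bracket on the left is at least $4b|G'|^2+\theta Z^2$. We have $|b'|\le\gamma b$,
$\theta(k^2+b^2)\ge k_0^2\max(b,b^2)$ and $\theta\ge e^{-\gamma|s|}$. Hence
\begin{align*}
2|bb'||G|^2+2|b'||G||G'|&\le b|G'|^2+3\gamma\max(b,b^2)|G|^2
\le b|G'|^2+\tfrac12\theta Z^2,\\
2C_1e^{-\gamma|s|}Z|G'|&\le e^{-\gamma|s|}\big(4C_1^2|G'|^2+\tfrac14Z^2\big)
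\le2b|G'|^2+\tfrac14\theta Z^2.
\end{align*}
With \eqref{P}, these inequalities leave
\[
\frac14\iint\mu\,\theta Z^2\,ds\,dy
\le2\iint\mu\,e^{s/2+\varphi}|(\bH-\tau)\psi|\,|G'|\,ds\,dy.
\]
The functions $\varphi$ and $\log\mu$ are bounded and do not depend on $k$. Also
$|G'|\lesssim e^{s/2}|\psi|_1$ and $\theta\gtrsim\omega^2$, and the area element is
$e^sds\,dy$. This proves \eqref{carl}.

To finish, let $S_1=\int|g||\psi|$. The imaginary and real parts of $\int g\bar\psi$
give $|\eta|\|\psi\|_2^2\le S_1$ and $\|\psi\|_{H^1}^2\lesssim k^2\|\psi\|_2^2+S_1$.
Thus $|\eta|\|\psi\|_2\|\psi\|_{H^1}\lesssim kS_1$. Since
$(\bH-\tau)\psi=g+i\eta\psi$, the right side of \eqref{carl} is at most
$C\int|g|(|\psi|_1+k|\psi|)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LD}]
We treat $I=[0,T]$ with $t_0=0$. For the other endpoint, use $\eta<0$ below. Let $f^0$
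solve $(i\partial_t+\Delta)f^0=(i\partial_t-\bH)f$ on $I$ with $f^0(0)=f(0)$, and extend
it by zero to $t>T$. By \eqref{str}, $\|\omega f^0\|_{L^2L^2}$ obeys the required bound.
On $I$ we have $f=f^0+f^1$, where
\[
(i\partial_t-\bH)f^1=Wf^0\quad\text{on }[0,\infty),\qquad f^1(0)=0.
\]
For $\zeta=\tau+i\eta$ with $0<\eta\le1$, let
$\hat f^j(\zeta)=\int_0^\infty e^{it\zeta}f^j\,dt$. Then
$\hat f^1=-(\bH-\zeta)^{-1}W\hat f^0$. For $\chi\in L^2$, the symmetry of $W$ and
Proposition \ref{res} give
\[
|\langle\omega\hat f^1,\chi\rangle|
=|\langle\hat f^0,W(\bH-\bar\zeta)^{-1}\omega\chi\rangle|
\lesssim\|\omega\hat f^0\|_2\,\|\omega(\bH-\bar\zeta)^{-1}\omega\chi\|_{H^1}
\lesssim\|\omega\hat f^0\|_2\|\chi\|_2.
\]
By Plancherel's theorem in $\tau$,
$\|e^{-\eta t}\omega f^1\|_{L^2L^2}\lesssim\|\omega f^0\|_{L^2L^2}$. Now let
$\eta\downarrow0$.
\end{proof}

\appendix
\section{Local theory}\label{appA}

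We prove Lemma \ref{local}, using parabolic regularization as in \cite{DW}.

\textbf{(i)} For $0<\nu\le1$ consider $v_t=(i+\nu)(\Delta v-\bN)$, and let $k\ge4$. The
map $v\mapsto\bN$ is locally Lipschitz from $H^k$ to $H^{k-1}$, and
$\|e^{(i+\nu)t\Delta}\|_{H^{k-1}\to H^k}\lesssim(\nu t)^{-1/2}$. So local solutions
exist by contraction. The tensor $g=\nabla^kv$ satisfies
\[
g_t=(i+\nu)\big(\Delta g+2\Gamma(z)\nabla z\cdot\nabla g+R_k\big).
\]
The remainder $R_k$, which includes the curvature commutators, is a sum of bounded
coefficients times products $\nabla^{a_1}U\cdots\nabla^{a_l}U$. Here $U=\nabla v$,
$l\ge1$, $a_i\le k-1$ and $\sum a_i\le k$. The Moser inequalities give
$\|R_k\|_2\le C(1+\|\nabla^2v\|_\infty)\|v\|_{H^k}$, where $C$ depends only on $k$ and
$\|v\|_{W^{1,\infty}}$. With $\rho=\rho(z)$ we have
\[
\rho^2(\Delta g+2\Gamma\nabla z\cdot\nabla g)=\dv(\rho^2\nabla g)+2i\rho^2A\cdot\nabla g.
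\]
Integrating by parts, we get
\begin{align*}
\frac d{dt}\int\rho^2|g|^2+2\nu\int\rho^2|\nabla g|^2
\le{}&\int\big(\partial_t\rho^2+2\dv(\rho^2A)\big)|g|^2\\
&+C\int\big(\nu|\nabla g|+|R_k|\big)|g|.
\end{align*}
The term containing $\nu|\nabla g|$ is absorbed on the left. Hence
$E_k=\|v\|_2^2+\int\rho^2|g|^2\sim\|v\|_{H^k}^2$ satisfies
\begin{equation}\label{Ek}
E_k'\le C\,(1+\|\nabla^2v\|_\infty)E_k,
\end{equation}
uniformly in $0\le\nu\le1$. The case $k=4$ gives a lifespan that depends only on
$\|v(0)\|_{H^4}$. On that interval \eqref{Ek} bounds every $E_k$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally, as $\nu\to0$, to a regular
solution of \eqref{v}.

If $\|v\|_{H^3}$ stays bounded, we use the Brezis--Gallouet inequality \cite{BG} on unit
balls, in the form
\[
\|\nabla^2v\|_\infty\lesssim(1+\|v\|_{H^3})\log(e+\|v\|_{H^4}).
\]
It turns \eqref{Ek} into $E_4'\le CE_4\log(e+E_4)$. So $E_4$ stays bounded on bounded
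intervals, and the solution continues.

\textbf{(ii)} Let $z_j=q+v_j$ for $j=1,2$. Put $d=v_1-v_2$ and
$\mu=\rho(z_1)\rho(z_2)$, and let $\mathcal A$ be the sum of the two connection forms.
Then $\sum_j\Gamma(z_j)\nabla z_j=\nabla\log\mu+i\mathcal A$. Subtracting the two
equations gives
\[
d_t=i\big(\Delta d+(\nabla\log\mu+i\mathcal A)\cdot\nabla d\big)
+i\big(\Gamma(z_1)-\Gamma(z_2)\big)\nabla z_1\cdot\nabla z_2.
\]
Therefore
\[
\frac d{dt}\int\mu|d|^2=\int\big(\mu_t+\dv(\mu\mathcal A)\big)|d|^2+O(\|d\|_2^2).
\]
Each solution satisfies $\partial_t\log\rho(z)=-\im(\Gamma\Delta z)+O(|\nabla z|^2)$ and
$\dv A=\im(\Gamma\Delta z)+O(|\nabla z|^2)$. The second derivatives cancel, so
$\mu_t+\dv(\mu\mathcal A)$ is bounded. Gronwall's inequality applies.

\textbf{(iii)} Equation \eqref{lin} has the form
$f_t=i\Delta f-2A\cdot\nabla f+c_1f+c_2\bar f-iF$. The coefficients are bounded together
with all their derivatives, and $A$ is real. Add $\nu\Delta f$ to the right side.
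Integration by parts bounds every $H^k$ norm, $k\ge0$, uniformly in $\nu\in[0,1]$. This
gives existence as in (i), and also uniqueness.\qed

\section{A condition at infinity is necessary}\label{appB}

This appendix supports Remark \ref{hyp} and is not used in the proof of Theorem
\ref{main}. Let $\cN=\C/2\pi(\mathbb Z+i\mathbb Z)$ be the flat torus, embedded in
$\R^4$ by $\Phi(z)=(e^{i\re z},e^{i\im z})$. Every map into $\cN$ has relatively compact
image, and \eqref{SM} lifts to $z_t=i\Delta z$.

\begin{Proposition}
There are a holomorphic map $Q:\HH\to\cN$ and data $u_0$, with $u_0-Q\in C_c^\infty$
arbitrarily small in any given $H^k$, such that $u(t)-Q\notin H^1$ for all
$t=1,2,\dots$. In particular \eqref{scat} fails for $\gamma=1$, and there is no global
solution in $C(\R;\mathcal H^3_Q)$.
\end{Proposition}

\begin{proof}
Work in the disc model, with Lebesgue measure $d^2x$. Fix a radial
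$v_0\in C_c^\infty$, $v_0\ne0$, and let $v=e^{it\Delta}v_0$. For $t\ne0$ the function
$v(t)$ is not compactly supported. Otherwise, taking spherical transforms,
$e^{-it\lambda^2}$ would be a quotient of two entire functions of exponential type,
which is impossible for an entire function of order two. Hence the numbers
\[
c_j(t)=\int_{|x|<1}|x|^{2j}|v(t,x)|^2\,d^2x
\]
satisfy $c_j(t)^{1/j}\to1$ as $j\to\infty$.

Let $(t_l)$ be a sequence of positive integers in which each one occurs infinitely
often. Choose $j_1<j_2<\cdots$ with $c_{j_l}(t_l)^{1/j_l}\to1$. Then
$q'(x)=\sum_lc_{j_l}(t_l)^{-1/2}x^{j_l}$ is the derivative of a holomorphic function $q$
on the disc. By conformal invariance and orthogonality,
\[
\int_{\HH}|\nabla q|^2|v(t)|^2=2\sum_l\frac{c_{j_l}(t)}{c_{j_l}(t_l)}=\infty,
\qquad t=1,2,\dots.
\]
Put $Q=\Phi(q)$ and $u=\Phi(q+\epsilon v)$. Then $u$ solves \eqref{SM}, and $u(0)-Q$ is
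compactly supported and $O(\epsilon)$ in each $H^k$. For small $\epsilon>0$, the formula
for $\Phi$ gives
\[
|\nabla(u-Q)|\ge c\,\epsilon|\nabla q||v|-\epsilon|\nabla v|
\]
with $c>0$. So $u(t)-Q\notin H^1$ for $t=1,2,\dots$.

Finally, a solution in $C([0,T];\mathcal H^3_Q)$ with the same data is uniformly close
to $Q$ outside a fixed ball. It therefore lifts to $q+\tilde v$, where
$\tilde v\in L^\infty L^2$ solves the free equation with $\tilde v(0)=\epsilon v_0$.
Hence it coincides with $u$.
\end{proof}

\end{document}
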